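# A minimax proof of the Ara–Exel embedding theorem for type semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ara and Exel proved that every finitely generated conical commutative monoid order-embeds in the clopen type semigroup of an action of a finitely generated free group. We give a short elementary proof. The action is a subshift of finite type read off from a presentation of the monoid. An equidecomposition gives a sequence of flows on the Cayley tree, and replacing each flow by its minimax value turns this sequence into a derivation from the defining relations.

## 1. Introduction

Monoids are commutative, $\mathbb N=\{0,1,2,\dots\}$, and $a\le b$ means that $b=a+c$ for some $c$. A monoid is *conical* if $a+b=0$ implies $a=b=0$. An *order embedding* is an injective homomorphism $\iota$ such that $\iota(a)\le\iota(b)$ implies $a\le b$.

Let a group $G$ act by homeomorphisms on a zero-dimensional compact space $X$. For $f,f'\in C(X,\mathbb N)$, write $f\sim f'$ if
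$$f=\sum_s 1_{U_s},\qquad f'=\sum_s 1_{\gamma_sU_s}$$
for finitely many clopen sets $U_s$ and elements $\gamma_s\in G$. The *type semigroup* is $S(X,G)=C(X,\mathbb N)/{\sim}$. It is the monoid $S(X,G,\mathbb K)$ of [AE, Definition 7.1], with the set $\bigcup_s U_s\times\{s\}$ recorded by the function $\sum_s1_{U_s}$.

The main theorem of Ara and Exel is the following.

**Theorem 1** ([AE, Theorem 7.11]). *For every finitely generated conical monoid $M$ there are a global action of a finitely generated free group $F$ on a zero-dimensional compact metrizable space $X$, and an order embedding $\iota\colon M\to S(X,F)$.*

### Previous proofs

I know of two routes to Theorem 1.

The original proof builds an infinite tower of separated graphs and their Leavitt path algebras, and identifies the limit with a partial crossed product. It computes the projective modules over the limit using [AG], which rests on Bergman's theory [Be]. It then globalizes the partial action and compactifies. See [Ar] for a recent survey.

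The shorter route is due to Wehrung. One first embeds $M$ in a countable conical refinement monoid by iterated amalgamation [W1]. One then realizes that monoid as a type semigroup [W2, Theorem 4.8.9]. This uses Dobbertin's construction of a Boolean algebra with a Vaught measure [Do], followed by a back-and-forth construction of the group. For Theorem 1, one restricts to a finitely generated subgroup witnessing the relations of $M$. Boldrini and Prasad [BP] recently used this route to obtain minimal actions without dynamical comparison.

### What is new

Section 2 proves Theorem 1 with no graph algebras, partial actions, refinement monoids or monoid-valued measures. The space is defined by one nearest-neighbour rule, and the proof has one lemma. Its only algebraic input is that $M$ is finitely presented, which [AE] also uses.

The same construction gives the following supplement, proved in Section 3. A *refinement monoid* is one in which, whenever $a_1+a_2=b_1+b_2$, some $2\times2$ matrix has row sums $a_1,a_2$ and column sums $b_1,b_2$.

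**Theorem 2.** *For $M\neq0$, the embedding of Section 2 has these properties.*

1. *It is unitary: every element of $S(X,F)$ lies below an element of $\iota(M)$, and $\iota(v)+s=\iota(u)$ implies $s\in\iota(M)$.*
2. *Every homomorphism from $M$ to a refinement monoid extends to $S(X,F)$.*
3. *If $\iota(v)\le\iota(u)$ holds when finitely many Borel pieces are allowed in place of clopen pieces, then $v\le u$ in $M$.*

Type semigroups are conical refinement monoids, so parts 1 and 2 recover [AE, Theorem 7.5], with a global action in place of a partial one. Part 3 appears to be new in this generality. Failure of cancellation for Borel pieces is due to Truss [Tr], and failure of almost unperforation, even for free Borel actions, is in [BBW, Proposition 6.22]. We do not reprove the results of [AE] on algebras and topological freeness, or Wehrung's realization theorem.

**Credit for ideas.** Our subshift is a variant of the configuration space in [AE, Section 8]. The minimax is a finite form of the games of Marks [Ma]. The induction that removes one layer of the tree at a time is the round elimination method of distributed computing [B+]. See [GV, Section 6] for the relation between these two methods.

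## 2. Proof of Theorem 1

The zero monoid embeds in every type semigroup, so assume $M\ne0$.

### 2.1. The presentation

Choose finitely many nonzero generators of $M$. By Rédei's theorem, finitely many relations suffice to present $M$.

(Here is the standard proof; cf. [Fr]. By Hilbert's basis theorem, the ideal of $\mathbb Q[t_1,\dots,t_d]$ generated by the binomials $t^u-t^v$ with $u=v$ in $M$ is generated by finitely many of them. Let $M'$ be presented by the corresponding relations. All the binomials vanish in $\mathbb Q[M']$, so $M'=M$.)

Since $M$ is conical, a nonempty sum of generators is nonzero. So, after discarding $0=0$, both sides of each relation are nonempty. Add one redundant relation $a+a=a+a$, where $a$ is a generator.

Now replace each occurrence of a generator $a$ in these relations by its own new generator $a'$, and add the relation $a'=a$. This gives a finite presentation
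$$M=\Big\langle\, I\ \Big|\ \sum_{i\in L_j}i=\sum_{i\in R_j}i\quad(1\le j\le k)\Big\rangle$$
in which, for each $j$, the sets $L_j,R_j\subseteq I$ are **disjoint and nonempty**. Let $\ell_j,r_j\in\mathbb N^I$ be their indicator vectors.

### 2.2. The action

Let $F$ be free on $g_1,\dots,g_k$. Its Cayley tree $T$ has vertex set $F$ and, for each $\delta\in F$ and each $j$, a *$j$-edge* with tail $\delta$ and head $g_j\delta$. A colouring of the vertices of a subtree by elements of $I$ is *legal* if each of its $j$-edges satisfies
$$\text{the tail has colour in }L_j\iff\text{the head has colour in }R_j .$$
Call the common truth value the *state* of the edge. The colour of either endpoint determines the state.

The sets $L_j,R_j$ and their complements are nonempty, so any colour at one end of an edge can be legally continued at the other end. Hence:

> **(E)** Every legal colouring of a subtree extends to a legal colouring of $T$.

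Let $X\subseteq I^F$ be the closed set of legal colourings of $T$, with the action $(\gamma z)(\delta)=z(\delta\gamma)$. It is compact, metrizable and zero-dimensional. In fact it is a Cantor set, because the edges belonging to the redundant relation always offer at least two continuations.

Regard $w\in\mathbb Z^I$ as the function $z\mapsto w(z(1))$ on $X$. By (E), every colour occurs as $z(1)$, so this identification preserves and reflects equalities and inequalities. The colouring rule says
$$\ell_j\circ g_j^{-1}=r_j. \tag{1}$$
Thus $\ell_j\sim r_j$, and the inclusion $\mathbb N^I\subseteq C(X,\mathbb N)$ induces a homomorphism $\iota\colon M\to S(X,F)$.

### 2.3. Rounding flows

A *flow* is a tuple $\varphi=(\varphi_1,\dots,\varphi_k)$ of functions in $C(X,\mathbb Z)$. Think of $\varphi_j(\delta z)$ as the amount carried by the $j$-edge with tail $\delta$ when $T$ is coloured by $z$. The inflow minus the outflow at the vertex $1$ is
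$$\partial\varphi(z)=\sum_{j=1}^k\big(\varphi_j(g_j^{-1}z)-\varphi_j(z)\big). \tag{2}$$

Removing the edge $(1,g_j)$ splits $T$ into a tail half and a head half. Seen from this edge, a point of $X$ is a sequence
$$(b;\,x_0,y_0,x_1,y_1,\dots).$$
Here $b$ is the state of the edge, $x_n$ is the colouring of the vertices of the tail half at distance $n$ from the tail, and $y_n$ is the same for the head half. The legal choices for $x_n$ depend only on $x_{n-1}$, and those for $y_n$ only on $y_{n-1}$. For $n=0$, both depend only on $b$. All these sets of choices are finite and nonempty.

Call $(b;x_0,y_0,\dots,x_{n-1},y_{n-1})$ the *$n$-core* of the edge. A flow has *depth $\le n$* if each $\varphi_j$ depends only on the $n$-core of $(1,g_j)$. By compactness, every flow has finite depth. For a flow of depth $\le n$, define
$$\overline{\varphi}_j(b)=\min_{x_0}\max_{y_0}\cdots\min_{x_{n-1}}\max_{y_{n-1}}\ \varphi_j(b;x_0,y_0,\dots,x_{n-1},y_{n-1}),$$
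with all variables ranging over legal choices. This depends only on $\varphi_j$, and not on $n$.

Being a function of $b$ alone, $\overline\varphi_j$ is a constant plus an integer multiple of $\ell_j$. So (1) gives
$$\overline\varphi_j\circ g_j^{-1}-\overline\varphi_j\in\mathbb Z\,(r_j-\ell_j). \tag{3}$$
In particular, $\partial\overline\varphi\in\mathbb Z^I$.

**Lemma.** *Let $\varphi$ be a flow and let $w\in\mathbb Z^I$.*

(a) *If $w+\partial\varphi\ge0$, then $w+\partial\overline\varphi\ge0$.*

(b) *If $w+\partial\varphi=0$, then $\overline\varphi=\varphi$.*

*Proof.* We use induction on the depth. At depth $0$ we have $\overline\varphi=\varphi$. Let $\varphi$ have depth $\le n+1$. Write $\varphi_j=\varphi_j(c;x,y)$, where $c$ is the $n$-core, $x=x_n$ and $y=y_n$. For fixed $c$, the pair $(x,y)$ ranges over a product set. Put
$$\varphi'_j(c)=\min_x\max_y\varphi_j(c;x,y).$$
Then, for all $x$ and $y$,
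$$\min_{x'}\varphi_j(c;x',y)\ \le\ \varphi_j'(c)\ \le\ \max_{y'}\varphi_j(c;x,y'). \tag{4}$$
The flow $\varphi'$ has depth $\le n$, and $\overline{\varphi'}=\overline\varphi$. So it suffices to prove (a) and (b) with $\varphi'$ in place of $\overline\varphi$.

Fix $z\in X$, and let $B_n$ be the ball of radius $n$ about $1$ in $T$. Each of the $2k$ terms in (2) belongs to an edge $e$ at $1$. It depends only on the colours on $B_n\cup Y_e$, where $Y_e$ is the set of vertices at distance $n+1$ from $1$ that are reached through $e$. More precisely:

- If $e$ is outgoing, then $z|_{B_n}$ is its pair $(c,x)$, and $z|_{Y_e}$ is its variable $y$.
- If $e$ is incoming, then $z|_{B_n}$ is its pair $(c,y)$, and $z|_{Y_e}$ is its variable $x$.

The sets $Y_e$ are disjoint, and no edge joins two of them. By (E), **we can keep $z|_{B_n}$ fixed and choose these $2k$ variables independently.**

(a) Choose them to make each inflow as small as possible and each outflow as large as possible. This gives $z'\in X$ with $z'(1)=z(1)$ and, by (4), $\partial\varphi(z')\le\partial\varphi'(z)$. Hence
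$$(w+\partial\varphi')(z)\ge(w+\partial\varphi)(z')\ge0 .$$

(b) Changing one of the $2k$ variables changes neither the other terms of (2) nor the total, which is $-w(z(1))$. So it does not change its own term. Since $z$ is arbitrary, the outgoing $j$-edge shows that $\varphi_j(c;x,y)$ is independent of $y$, and the incoming $j$-edge shows that it is independent of $x$. Thus $\varphi'=\varphi$. ∎

### 2.4. Conclusion

Let $u,v\in\mathbb N^I$, and suppose that $u\sim v+h$ with $h\in C(X,\mathbb N)$. We must show that $v\le u$ in $M$, and that $v=u$ in $M$ if $h=0$.

Carry out the equidecomposition by moving one piece at a time, by one letter $g_j^{\pm1}$ at a time. This gives nonnegative functions
$$u=f_0,\ f_1,\ \dots,\ f_N=v+h,$$
where each $f_{t+1}-f_t$ has the form $\pm(1_{g_jU}-1_U)$ with $U$ clopen. Start with the flow $\varphi^0=0$, and obtain $\varphi^{t+1}$ from $\varphi^t$ by adding $\pm1_U$ to the $j$th component. Then $f_t=u+\partial\varphi^t$. Put
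$$u_t=u+\partial\overline{\varphi^t}.$$
We have $u_0=u$, and $u_t\in\mathbb N^I$ by part (a) of the Lemma.

Consecutive flows differ in only one component, say the $j$th. By (3), there is an integer $m$ with
$$u_t-m\ell_j=u_{t+1}-mr_j .$$
Interchanging $u_t$ and $u_{t+1}$ if necessary, assume $m\ge0$. The left side is nonnegative outside $L_j$, and the right side is nonnegative outside $R_j$. As $L_j\cap R_j=\emptyset$, their common value $p$ lies in $\mathbb N^I$. Therefore $u_t=p+m\ell_j$ and $u_{t+1}=p+mr_j$ are equal in $M$. It follows that $u=u_N$ in $M$.

Finally, $(u-v)+\partial\varphi^N=h\ge0$. Part (a) gives $u_N-v\in\mathbb N^I$, so $v\le u$ in $M$. If $h=0$, part (b) gives $u_N=v$, so $u=v$ in $M$. This proves Theorem 1. ∎

**Example.** Take $I=\{1,\dots,5\}$ and $k=5$, with
$$(L_j,R_j)=(\{j\},\{j+1\})\quad(j\le4),\qquad (L_5,R_5)=(\{1,2\},\{3,4,5\}).$$
This presents $\langle a\mid 2a=3a\rangle=\{0,a,2a\}$. The clopen set $A=\{z:z(1)=1\}$ therefore satisfies $2[A]=3[A]$ and $2[A]\not\le[A]$. So $A$ is not paradoxical, yet every invariant finitely additive measure gives it mass $0$ or $\infty$. Also, $3\cdot2[A]\le2[A]$ while $2[A]\not\le[A]$, so $S(X,F)$ is not almost unperforated. This recovers [AE, Corollary 7.12].

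## 3. Proof of Theorem 2

Nothing in this section is needed for Theorem 1.

### Part 1

Every $f\in C(X,\mathbb N)$ is bounded by a constant function, and constant functions lie in $\mathbb N^I$. This proves the first assertion.

For the second, suppose $u\sim v+h$. By §2.4, $h=w+\partial\varphi$ for $w=u-v$ and some flow $\varphi$. We show that $h\sim w+\partial\overline\varphi$, which lies in $\mathbb N^I$. By induction it suffices to show $h\sim w+\partial\varphi'$, in the notation of the Lemma.

Let $\beta_j$ and $\alpha_j$ be the left and right members of (4), regarded as continuous functions on $X$. Put
$$q=w+\sum_j(\beta_j\circ g_j^{-1}-\alpha_j).$$
With $z'$ as in the proof of (a), we have $q(z)=h(z')\ge0$. Both $\psi=\varphi$ and $\psi=\varphi'$ satisfy $\beta_j\le\psi_j\le\alpha_j$. For either choice,
$$w+\partial\psi=q+\sum_j\big((\psi_j-\beta_j)\circ g_j^{-1}+(\alpha_j-\psi_j)\big)\ \sim\ q+\sum_j(\alpha_j-\beta_j),$$
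because all the summands are nonnegative. The right side does not depend on $\psi$. ∎

### Part 2

This argument is the multiresolution idea of [AE], carried out on the tree. Let $\theta\colon M\to P$ be a homomorphism to a refinement monoid. By induction from the $2\times2$ case, finitely many expressions of one element of $P$ as a nonempty finite sum are always the marginals of a single array.

We assign weights $\mu_n$ in $P$ to the legal colourings of $B_n$. As in the Lemma, such a colouring can be read as a pair $(c,x)$ from the outgoing $j$-edge, or as a pair $(c,y)$ from the incoming $j$-edge. Write $\mu_{n,j}^{\rm out}(c,x)$ and $\mu_{n,j}^{\rm in}(c,y)$ for the weights in these two readings. We require
$$\sum_x\mu_{n,j}^{\rm out}(c,x)=\sum_y\mu_{n,j}^{\rm in}(c,y)\qquad\text{for every $j$ and every $n$-core $c$.} \tag{5}$$

Put $\mu_0(i)=\theta(i)$. Then (5) holds because $\ell_j=r_j$ and $1_{I\setminus L_j}=1_{I\setminus R_j}$ in $M$. The second equality follows by adding $1_{I\setminus(L_j\cup R_j)}$ to $r_j=\ell_j$.

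Given $\mu_n$, refine each equation (5) to a matrix $\nu_j(c;x,y)$ with
$$\sum_y\nu_j(c;x,y)=\mu_{n,j}^{\rm out}(c,x),\qquad \sum_x\nu_j(c;x,y)=\mu_{n,j}^{\rm in}(c,y).$$
Fix a legal colouring $\xi$ of $B_n$. For each edge $e$ at $1$, these equations express $\mu_n(\xi)$ as a sum indexed by the legal continuations of $\xi$ to $Y_e$. The extensions of $\xi$ to $B_{n+1}$ form the product of these $2k$ index sets. Define $\mu_{n+1}$ on these extensions to be an array with the $2k$ given marginals.

The weights of the extensions sum to $\mu_n(\xi)$. Moreover, (5) holds for the $(n+1)$-core $(c;x,y)$, since both sides equal $\nu_j(c;x,y)$.

The $\mu_n$ thus define a finitely additive $P$-valued function $\mu$ on the clopen subsets of $X$. Equation (5) says that $\mu(C)=\mu(g_jC)$, where $C$ is the set of points with a given $n$-core at $(1,g_j)$. For each $j$, every clopen set is a finite disjoint union of such sets. So $\mu$ is invariant, and it induces a homomorphism $S(X,F)\to P$ extending $\theta$. ∎

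### Part 3

We use Martin's theorem [Mt]: in an infinite two-player game of perfect information, with countably many choices at each move and a Borel winning set, one player has a winning strategy.

Allow the components of a flow to be bounded Borel functions $X\to\mathbb Z$. Given $j$ and $b$, two players, Tail and Head, alternately make the legal moves $x_0,y_0,x_1,y_1,\dots$, producing a point of $X$. Let $\overline\varphi_j(b)$ be the least integer $m$ such that Tail can force $\varphi_j\le m$. By Martin's theorem, Head can force $\varphi_j\ge\overline\varphi_j(b)$. As before, $\overline\varphi_j$ depends only on $\varphi_j$, satisfies (3), and is zero when $\varphi_j$ is zero.

We check that part (a) of the Lemma still holds. Given $i\in I$, set $z(1)=i$. This fixes the states of the $2k$ edges at $1$, and hence one game for each edge.

Suppose $z|_{B_n}$ has been defined. For each outgoing edge $e$, colour $Y_e$ by the move $y_n$ of Head's optimal strategy. For each incoming edge $e$, colour $Y_e$ by the move $x_n$ of Tail's optimal strategy. In each game, all earlier moves can be read from $z|_{B_n}$, so this defines a legal colouring of $B_{n+1}$.

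In the resulting $z\in X$, each outflow at $1$ is at least the value of its game, and each inflow is at most the value of its game. Hence
$$(w+\partial\overline\varphi)(i)\ge(w+\partial\varphi)(z)\ge0 .$$
This proves (a). The proof that $v\le u$ in §2.4 did not use (b), so it applies verbatim to Borel pieces. ∎

In particular, the set $A$ of the Example is not paradoxical even with Borel pieces.
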